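\documentclass[journal,11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,cite}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rem}{Remark}

\newcommand{\vB}{{\bf B}}
\newcommand{\vH}{{\bf H}}
\newcommand{\vU}{{\bf U}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vzero}{{\bf 0}}
\newcommand{\vone}{{\bf 1}}
\newcommand{\vchi}{{\boldsymbol\chi}}
\newcommand{\pQ}{{\bf p}\mathcal Q}
\newcommand{\pQb}{{\bf p}\bar{\mathcal Q}}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Aq}{\llbracket q\rrbracket}
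\newcommand{\wt}{{\rm wt}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\etal}{\emph{et al.}}

\begin{document}

\title{Counting DNA Sequence Profiles for All Read Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many $q$-ary words of length $n$ can be told apart by the multisets of their substrings of length $\ell$. Kiah, Puleo and Milenkovic found the order of growth of this number for fixed $\ell$, and later work showed that its rate passes from zero to one near $\ell=\log_q n$. We prove that its logarithm equals $q^\ell\,(\Phi_q(n/q^\ell)+o(1))$ as $\ell\to\infty$, uniformly in $n$, for a single concave function $\Phi_q$. This characterizes the rate throughout the transition, and the same function governs words with constrained GC-content. For $\ell=a\log_q n$ with $1<a<2$, we show that the optimal redundancy is asymptotic to $(q-1)n^{2-a}/(4\ln q)$. The proofs use covers of de Bruijn graphs, Lorentzian polynomials and Poisson approximation.
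\end{abstract}

\section{Introduction}

A DNA sequencer reports an unordered collection of short substrings of the stored word, known as \emph{reads}. In the DNA storage channel of Kiah, Puleo and Milenkovic \cite{KPM}, a word of length $n$ is accordingly observed through its \emph{profile vector}, which records how often each word of length $\ell$ occurs in it. The number of profile vectors is the number of messages that the noiseless channel can carry, and it bounds the size of every code for the noisy channel.

The behavior of this number depends on the \emph{load} $n/q^\ell$, which is roughly the average multiplicity of a possible read. For fixed $\ell$ the load tends to infinity, and there are only polynomially many profile vectors. For very small loads, almost every word has a profile vector of its own. Our aim is an estimate that connects these two extremes.

The paper makes three contributions. The first is a \emph{non-asymptotic form} of the main enumeration theorem of \cite{KPM}, valid for every set of allowed reads covered by that theorem. The second and main contribution is a \emph{scaling law}, which gives the logarithm of the number of profile vectors up to $o(q^\ell)$ simultaneously for all $n$. It shows that the optimal rate is a continuous, strictly decreasing function of the load, and it extends to reads whose GC-content is restricted to a window. The third is the \emph{optimal redundancy}, including its leading constant, for read lengths between $\log_q n$ and $2\log_q n$.

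For fixed $\ell$ and unrestricted reads, the count was obtained by Jacquet \etal{} \cite{JKS} in the language of Markov types, and its order of growth by Karhum\"aki \etal{} \cite{KSZ} in the language of $k$-abelian equivalence. Kiah \etal{} \cite{KPM} treated restricted reads using Ehrhart theory. The constants in these results depend on $\ell$ in an uncontrolled way. For $\ell=a\log_q n$, Chang \etal{} \cite{CCEK} proved that the rate is zero when $a<1$ and one when $a>2$, and Gabrys and Milenkovic \cite{GM} constructed codes for long reads. Elishco \etal{} \cite{EGYM} reached rate one for all $a>1$ with repeat-free words, whose redundancy is $O(n^{2-a})$; see also Yehezkeally and Polyanskii \cite{YP}. To our knowledge, no matching converse was known for this redundancy, and at constant load the rate was not known to converge.

\section{Profile Vectors and Circulations}\label{sec:prelim}

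We mostly follow the notation of \cite{KPM}. Fix $q\ge2$ and identify $\Aq=\{0,1,\ldots,q-1\}$ with $\ZZ_q$. Unless stated otherwise, implied constants depend only on $q$. Let $2\le\ell\le n$ and write
\[N\triangleq n-\ell+1.\]
An \emph{$\ell$-gram} of a word is a substring of length $\ell$, and the \emph{profile vector} of the word lists the multiplicities of its $N$ $\ell$-grams. For $S\subseteq\Aq^\ell$, let $\pQ(n;S)$ be the set of profile vectors of words of length $n$ all of whose $\ell$-grams lie in $S$. Let $\pQb(n;S)$ be the subset arising from \emph{closed} words, whose first and last $(\ell-1)$-grams agree. We abbreviate $|\pQ(n;\Aq^\ell)|$ to $P_q(n,\ell)$.

The \emph{restricted de Bruijn graph} $D(S)$ has an arc from $z_1\cdots z_{\ell-1}$ to $z_2\cdots z_\ell$ for each $\vz\in S$. Its node set $V(S)$ consists of the endpoints of these arcs, and we write $D(q,\ell)$ for $D(\Aq^\ell)$. Words of length $n$ with $\ell$-grams in $S$ correspond to walks of length $N$ in $D(S)$.

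Let $\vB$ denote the incidence matrix of the digraph under discussion, so that $(\vB\vu)_v$ is the inflow minus the outflow of $\vu$ at the node $v$. A \emph{circulation} is a nonnegative integer vector $\vu$ on the arcs with $\vB\vu=\vzero$. Its \emph{weight} $\wt(\vu)$ is the sum of its entries. Every circulation is a sum of cycles. Let $F_S(N)$ be the number of circulations of weight $N$ on $D(S)$, and write $F(N)$ when $S=\Aq^\ell$. The profile vector of a closed word is a circulation, so $|\pQb(n;S)|\le F_S(N)$.

Entropy is denoted by $H$ and measured in nats. The function
\[g(x)\triangleq(1+x)\ln(1+x)-x\ln x\]
is the largest entropy of a nonnegative integer random variable with mean $x$. We often use the bound
\begin{equation}\label{eq:ball}
|\{\vu\in\ZZ_{\ge0}^a:\wt(\vu)\le b\}|\le e^{a\,g(b/a)},
\end{equation}
whose right side increases in both $a$ and $b$.

A set of profile vectors in $\pQ(n;S)$ at pairwise $L_1$-distance at least $2d$ is an \emph{$\ell$-gram reconstruction code (GRC)} of distance at least $d$. By \cite[Sec.~II]{KPM}, it corrects $s_1$ synthesis errors, $s_2$ sequencing errors and $t$ missing reads if $d>2s_1\ell+2s_2+t$.

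Section \ref{sec:results} states our three theorems and their consequence for codes. The theorems are proved in Sections \ref{sec:round}, \ref{sec:scaling} and \ref{sec:poisson}. Section \ref{sec:numerical} contains numerical values and a conjecture.

\section{Enumeration of Profile Vectors}\label{sec:results}

Write $\delta\triangleq|S|-|V(S)|$. Our starting point is the following estimate.

\begin{thm}[Kiah \etal{} {\cite[Sec.~III and IV]{KPM}}]\label{thm:kpm}
Fix $S$ with $D(S)$ strongly connected. Then $|\pQb(n;S)|=O(n^\delta)$. Moreover, $|\pQb(n;S)|=\Omega(n^\delta)$ along those $n$ for which $N$ is divisible by every cycle length of $D(S)$. The constants depend on $S$. If $D(S)$ has a loop, then $|\pQb(n;S)|/n^\delta$ converges.
\end{thm}

\subsection{Arbitrary Sets of Reads}

Suppose that $D(S)$ is strongly connected, and let $\nu$ be the greatest common divisor of its cycle lengths. Choose a closed walk of length $\tau$ that uses every arc, and two closed walks of positive lengths $a,b$ with $\gcd(a,b)=\nu$. Such a pair exists: take $a=\tau$, and insert cycles into the first walk until its length is congruent to $\nu$ modulo $\tau$. Set
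\[\kappa\triangleq2\tau+2ab.\]

\begin{thm}\label{thm:finite}
Suppose that $D(S)$ is strongly connected. There is a constant $c(S)>0$ such that, for every $N>\kappa$ divisible by $\nu$,
\[c(S)(N-\kappa)^\delta\le|\pQb(n;S)|\le F_S(N)\le c(S)(N+\kappa)^\delta.\]
\end{thm}

There are no closed words when $\nu\nmid N$. Hence Theorem \ref{thm:finite} gives the asymptotics of $|\pQb(n;S)|$ in every residue class, with or without loops. For $S=\Aq^\ell$ we write $c(q,\ell)$ for $c(S)$, and we may take $\kappa=2q^\ell+2$. The formula $|\pQb(n;\Aq^\ell)|\sim c(q,\ell)n^\delta$ therefore holds whenever $n/q^{2\ell}\to\infty$, even if $\ell$ grows.

\subsection{Growing Read Lengths}

Theorem \ref{thm:finite} leaves the size of $c(S)$ open, and it does not apply at small loads. Our main result addresses both points. Call a set of $\ell$-grams \emph{cyclic} if it is closed under cyclic shifts. Call $S\subseteq\Aq^\ell$ \emph{admissible} if
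\begin{enumerate}[({A}1)]
\item $S$ is cyclic;
\item for all $\vv,\vv'\in V(S)$ there is a walk of length exactly $\ell^3$ from $\vv$ to $\vv'$ in $D(S)$, and hence a walk of every greater length;
\item $|S|\ge q^\ell/\ell$.
\end{enumerate}
Let $r\triangleq\lceil3\log_q\ell\rceil$. Let $S^\circ$ be the set of words whose Hamming ball of radius $r$ is contained in $S$, and put $\rho(S)\triangleq|S\setminus S^\circ|$. The set $\Aq^\ell$ is admissible and has $\rho=0$.

\begin{thm}\label{thm:main}
There is a continuous, concave, nondecreasing function $\Phi_q:[0,\infty)\to[0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item For all sufficiently large $\ell$, all admissible $S\subseteq\Aq^\ell$ and all $n\ge\ell$, with $\alpha=N/|S|$,
\[\ln|\pQ(n;S)|=|S|\,\Phi_q(\alpha)+O\left(\frac{q^\ell\ln^2\ell}{\ell}+\rho(S)\ln(\ell+\alpha)\right).\]
In particular, $q^{-\ell}\ln P_q(n,\ell)=\Phi_q(n/q^\ell)+O(\ell^{-1}\ln^2\ell)$ uniformly in $n$.
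\item The limit $\theta_q\triangleq\lim_{\ell\to\infty}q^\ell\,c(q,\ell)^{1/(q^\ell-q^{\ell-1})}$ exists in $(0,\infty)$, and for $\alpha>2$,
\[\tfrac{q-1}{q}\ln\big(\theta_q(\alpha-2)\big)\le\Phi_q(\alpha)\le\tfrac{q-1}{q}\ln\big(\theta_q(\alpha+2)\big).\]
\item For $\alpha>0$, we have $\alpha\ln q-\frac{(q-1)\ln2}{2}\alpha^2\le\Phi_q(\alpha)<\alpha\ln q$.
\end{enumerate}
\end{thm}

The function $\Phi_q$ is defined in \eqref{eq:Phi} as a maximum entropy per arc.

We next consider the GC-content constraints of \cite{KPM}. For $1\le q^*\le q-1$ and $0\le w_1<w_2\le\ell$, let $S(q,\ell;q^*,[w_1,w_2])$ consist of the words of length $\ell$ having between $w_1$ and $w_2$ letters from $\{q-q^*,\ldots,q-1\}$. The following is proved in Appendix \ref{app:weights}.

\begin{prop}\label{prop:weights}
For $\ell\ge3$, the set $S=S(q,\ell;q^*,[w_1,w_2])$ satisfies (A1) and (A2). If $w_1\le\ell q^*/q\le w_2$ and $(w_2-w_1)/\ln^2\ell\to\infty$, then $S$ is admissible for large $\ell$, and $\ln|\pQ(n;S)|=|S|(\Phi_q(\alpha)+o(1))$ for bounded $\alpha=N/|S|$.
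\end{prop}

Thus such a constraint affects the count, to first order, only through the number of reads it allows.

When the load tends to zero, the quantity of interest is the redundancy $n-\log_qP_q(n,\ell)$. This is the least redundancy of a code whose words can be recovered from their profile vectors.

\begin{thm}\label{thm:red}
Let $\ell\to\infty$ with $n\ell/q^\ell\to0$ and $n^2/(\ell q^\ell)\to\infty$. Then
\[n-\log_qP_q(n,\ell)=(1+o(1))\,\frac{q-1}{4\ln q}\cdot\frac{n^2}{q^\ell}.\]
The hypotheses hold whenever $\ell/\log_q n\to a$ with $1<a<2$.
\end{thm}

Before turning to the proofs, we derive the optimal rate. Define $R_q(\alpha)\triangleq\Phi_q(\alpha)/(\alpha\ln q)$ for $0<\alpha<\infty$, with $R_q(0)\triangleq1$ and $R_q(\infty)\triangleq0$.

\begin{cor}\label{cor:rate}
The function $R_q$ is continuous and strictly decreasing on $[0,\infty]$. If $n\to\infty$ and $n/q^\ell\to\alpha\in[0,\infty]$, then
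\[\frac1n\log_qP_q(n,\ell)\to R_q(\alpha).\]
For $0<\alpha<\infty$ and $d=o(n)$, the rate of the largest GRC of distance at least $d$ in $\pQ(n;\Aq^\ell)$ has the same limit.
\end{cor}

\begin{proof}
Continuity at $0$ and $\infty$ follows from Theorem \ref{thm:main}(iii) and (ii). Since $\Phi_q$ is concave and $\Phi_q(0)=0$, the function $R_q$ is nonincreasing. If it were constant on an interval, then $\Phi_q$ would be linear near zero, necessarily with slope $\ln q$. This contradicts (iii).

The limit follows from Theorem \ref{thm:main}(i) for $0<\alpha<\infty$, from \eqref{eq:ball} for $\alpha=\infty$, and from Lemma \ref{lem:jensen} below for $\alpha=0$. Finally, applying \eqref{eq:ball} to positive and negative parts shows that an $L_1$-ball of radius $2d$ contains at most $\exp(2q^\ell g(d/q^\ell))=e^{o(n)}$ integer points. Choosing codewords greedily therefore loses no rate.
\end{proof}

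\begin{rem}
We do not obtain a closed form for $\Phi_q$ or $\theta_q$. Also, Theorem \ref{thm:main}(i) is not informative for windows of bounded width, such as $w_2=w_1+1$, because there $\rho(S)=|S|$. Theorem \ref{thm:finite} does cover these windows.
\end{rem}

\section{Lattice Rounding and Proof of Theorem \ref{thm:finite}}\label{sec:round}

We compare lattice points with volume, using a fundamental domain that is small in every coordinate. Let
\[L\triangleq\{\vy\in\RR^S:\vB\vy=\vzero,\ \vone^T\vy=0\},\qquad
\PP\triangleq\{\vy\in\RR^S:\vB\vy=\vzero,\ \vone^T\vy=1,\ \vy\ge\vzero\}.\]
Both have dimension $\delta$ \cite[Sec.~IV]{KPM}, and $\Lambda\triangleq L\cap\ZZ^S$ is a lattice of full rank in $L$. Let $\vchi_0,\vchi_1,\vchi_2$ count the arcs of the chosen closed walks of lengths $\tau,a,b$, respectively. Put
\[\vw\triangleq\vchi_0+(b+\tau/a)\vchi_1+a\vchi_2.\]
Then $\vB\vw=\vzero$ and $\vone^T\vw=\kappa$.

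\begin{lem}\label{lem:round}
For every $\vy\in L$ there is $\vu\in\Lambda$ with $|\vy-\vu|<\vw$ entrywise.
\end{lem}

\begin{proof}
Incidence matrices are totally unimodular \cite[Ch.~19]{Sch}. Hence there is an integer vector $\vu'$ with $\vB\vu'=\vzero$ and $\lfloor\vy\rfloor\le\vu'\le\lceil\vy\rceil$. Then $|\vy-\vu'|<\vone\le\vchi_0$, so $s\triangleq\vone^T\vu'$ satisfies $|s|\le\tau$. Adding a large integer multiple of $\vchi_0$ to $\vu'$ gives a sum of cycles, so $\nu$ divides $s$. Write $s=ia+jb$ with integers $i,j$ and $0\le j<a$. Then $|i|\le b+\tau/a$, and $\vu=\vu'-i\vchi_1-j\vchi_2$ has the required properties.
\end{proof}

By the lemma, $\{\vy\in L:|\vy|<\vw\}$ contains a measurable fundamental domain $\Omega$ of $\Lambda$. Normalize the volume on the translates of $L$ so that $\Omega$ has volume one, and let $c(S)$ be the volume of $\PP$.

As $\vu$ ranges over the circulations of weight $N$, the sets $\vu+\vw+\Omega$ are disjoint and lie in $(N+\kappa)\PP$. This gives the upper bound.

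For the lower bound, note that $\nu\mid N$, so some integer combination of $\vchi_1$ and $\vchi_2$ has coordinate sum $N$. Therefore each $\vy\in\vw+(N-\kappa)\PP$ lies in $\vu+\Omega$ for an integer vector $\vu$ with $\vB\vu=\vzero$ and $\vone^T\vu=N$. Here $\vu>\vy-\vw\ge\vzero$. Thus there are at least $c(S)(N-\kappa)^\delta$ strictly positive circulations of weight $N$. Each defines a strongly connected Eulerian multidigraph, and so is the profile vector of a closed word. This proves Theorem \ref{thm:finite}.

\begin{rem}
The comparison with volume also settles the conjecture in \cite[Sec.~VI]{KPM}. Let $S=\Aq^\ell$, let $\vH$ be a matrix with $d$ rows over $\ZZ/p\ZZ$, and let $p\mid N$. The integer solutions of $\vB\vu=\vzero$, $\vone^T\vu=N$, $\vH\vu\equiv\vzero$ include $N$ times a loop. They therefore form a coset of a fixed sublattice of $\Lambda$ of index $I\le p^d$. As $N\to\infty$, the number of strictly positive solutions is $(c(q,\ell)/I+o(1))n^\delta$. So the leading constant $c(\vH,S)$ of this code is at least $c(q,\ell)/p^d$, as conjectured.
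\end{rem}

\section{Spider-Web Graphs and Proof of Theorem \ref{thm:main}}\label{sec:scaling}

Throughout this section $\ell$ is sufficiently large, and
\[\xi\triangleq q^\ell\ln^2\ell/\ell.\]
We compare $D(q,\ell)$ with a large arc-transitive digraph which, away from a few nodes, is a disjoint union of copies of $D(q,\ell)$. Copying circulations to the large digraph gives the upper bound. For the lower bound we restrict a random circulation to one copy. We then restore, in turn, flow conservation, the prescribed weight, and connectivity.

\subsection{Spider-Web Graphs}

The \emph{spider-web graph} $W_k$ has node set $\ZZ_k\times\Aq^{k-1}$ and arc set $\ZZ_k\times\Aq^k$. The arc $(i,y_1\cdots y_k)$ leads from $(i,y_1\cdots y_{k-1})$ to $(i+1,y_2\cdots y_k)$. We call $i$ the \emph{level}. Coverings and limits of spider-web and de Bruijn graphs were studied by Grigorchuk \etal{} \cite{GLN}.

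Shifting the level is an automorphism of $W_k$. So is replacing each letter $y_j$ at level $i$ by $y_j+c_{i+j}$, for any $c:\ZZ_k\to\ZZ_q$. Hence the automorphism group is transitive on arcs. Define
\begin{equation}\label{eq:Phi}
\phi_k(\alpha)\triangleq\sup_{\vU}\frac{H(\vU)}{kq^k},\qquad
\Phi_q(\alpha)\triangleq\liminf_{k\to\infty}\phi_k(\alpha),
\end{equation}
where $\vU$ ranges over the random circulations on $W_k$ that take finitely many values and satisfy $\EE\,\wt(\vU)=\alpha kq^k$. We write $\Phi$ for $\Phi_q$.

Entropy is concave, so we may restrict the supremum to laws invariant under all automorphisms. For these, every entry of $\vU$ has mean $\alpha$, and hence $0\le\Phi\le g$. Concavity of entropy also shows that each $\phi_k$, and therefore $\Phi$, is concave. A nonnegative concave function on $[0,\infty)$ is nondecreasing and subadditive, so
\begin{equation}\label{eq:cont}
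\Phi(\alpha)\le\Phi(\alpha+\epsilon)\le\Phi(\alpha)+g(\epsilon)\qquad\text{for }\alpha,\epsilon\ge0.
\end{equation}
In particular, $\Phi$ is continuous.

The next lemma uses the minimizers of Schleimer \etal{} \cite{SWA} and Roberts \etal{} \cite{Rob}.

\begin{lem}\label{lem:anchor}
There exist a map $a:\Aq^\ell\to\{1,\ldots,\ell\}$, a partition of $\Aq^\ell$ into at most $q\ell^7$ cyclic classes of size at most $q^\ell/\ell^6$, and a set $T$ of $O(q^\ell\ln\ell/\ell)$ nodes of $D(q,\ell)$, with the following property. For every node $\vv\notin T$, all arcs incident with $\vv$ lie in one class, and there is a $j$ such that $a(\vv s)=j$ and $a(s\vv)=j+1$ for all letters $s$.
\end{lem}

\begin{proof}
Let $m=\lceil7\log_q\ell\rceil$ and order $\Aq^m$ uniformly at random. Let $a(\vz)$ be the leftmost starting position of the least $m$-gram of $\vz$. Classify $\vz$ by the least of its $\ell$ cyclic $m$-grams. There are at most $q^m\le q\ell^7$ classes, each of size at most $\ell q^{\ell-m}\le q^\ell/\ell^6$.

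For a node $\vv$, let $I$ be the set of its $m$-grams. Let $J$ be the set of those cyclic $m$-grams of the words $\vv s$, $s\in\Aq$, that use the position of $s$. Then $|J|\le qm$. Put $\vv$ in $T$ if the least element of $I\cup J$ belongs to $J$. If $\vv\notin T$, this least element occurs in $\vv s$ and $s\vv$ only inside $\vv$, even when these words are read cyclically. This gives the stated property.

Two specified $m$-grams of a random word agree with probability $q^{-m}$, even if they overlap. So $|I|=\ell-m$ for all but a fraction $\ell^2q^{-m}$ of the nodes. Each node with $|I|=\ell-m$ lies in $T$ with probability at most $qm/(\ell-m)$. Hence some order gives $|T|=O(q^\ell\ln\ell/\ell)$.
\end{proof}

We fix $a$, the classes and $T$ for the rest of the section.

\begin{lem}\label{lem:sheets}
Let $k\ge\ell$. There is a homomorphism $\pi:W_k\to D(q,\ell)$ and a partition of the arcs of $W_k$ into $kq^{k-\ell}$ \emph{sheets} such that:
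\begin{enumerate}[(i)]
\item $\pi$ maps each sheet bijectively onto $\Aq^\ell$;
\item $\pi$ maps the arcs entering any node bijectively onto the arcs entering its image, and likewise for leaving arcs;
\item if the image of a node is not in $T$, then all arcs incident with that node lie in one sheet.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h=k-\ell$. On both nodes and arcs, define $\pi(i,\vy)=\vz$ by $z_j=y_j+y_{j+1}+\cdots+y_{j+h}$. This is a variant of Lempel's homomorphism \cite{Lem}. Property (ii) holds because the first and last letters of $\vy$ enter with coefficient one.

Assign the arc $(i,\vy)$ with image $\vz$ to the sheet labelled
\[\big(i+a(\vz),\ y_{a(\vz)}\cdots y_{a(\vz)+h-1}\big)\in\ZZ_k\times\Aq^h.\]
Given $\vz$, any $h$ consecutive letters of $\vy$ may be prescribed freely, and they determine $\vy$. This proves (i).

Suppose that the node $(i,\vy)$ has image $\vv\notin T$, and take $j$ from Lemma \ref{lem:anchor}. The arcs $(i,\vy s)$ and $(i-1,s\vy)$ all receive the label $(i+j,y_j\cdots y_{j+h-1})$. This proves (iii).
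\end{proof}

\begin{prop}\label{prop:upper}
For $0\le M\le2\ell q^\ell$, we have $\ln F(M)\le q^\ell\Phi(M/q^\ell)+O(\xi)$.
\end{prop}

\begin{proof}
Group the circulations of weight $M$ on $D(q,\ell)$ by their values on the at most $2q|T|$ arcs incident with $T$. By \eqref{eq:ball} there are $e^{O(\xi)}$ groups. Let $\mathcal G$ be a largest one.

On each sheet of $W_k$, place an independent uniformly random member of $\mathcal G$. Flow is conserved at nodes whose image is outside $T$, by Lemma \ref{lem:sheets}(ii) and (iii). It is conserved at the remaining nodes by (ii), since the values on their arcs do not depend on the sheet. We obtain a random circulation of weight $kq^{k-\ell}M$ and entropy $kq^{k-\ell}\ln|\mathcal G|$. Thus $\phi_k(M/q^\ell)\ge q^{-\ell}\ln|\mathcal G|$ for every $k\ge\ell$.
\end{proof}

\subsection{Lorentzian Polynomials}

We call a nonnegative sequence \emph{log-concave} if its support is an interval and $c_j^2\ge c_{j-1}c_{j+1}$ for all $j$. The theory of Br\"and\'en and Huh \cite{BH} provides a class of homogeneous polynomials with nonnegative coefficients, called \emph{denormalized Lorentzian}. We need only the following facts about it.

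\begin{thm}[\cite{BH}; see {\cite[Sec.~4]{BLP}}]\label{thm:lorentz}
A bivariate homogeneous polynomial is denormalized Lorentzian if and only if its coefficient sequence is log-concave. The class is closed under products, and under taking the coefficient of a given power of one variable.
\end{thm}

The next lemma produces many circulations from a random vector that conserves flow only on average. Its proof is the capacity induction of Gurvits \cite{Gur}, in the form used by Br\"and\'en, Leake and Pak \cite{BLP} for contingency tables; related bounds for integer flows appear in \cite{LM,LY}. Such bounds lose a factor at each node where they are applied, so it is important that we will need them at only $o(q^\ell)$ nodes of $D(q,\ell)$.

For a digraph $G$ and $\beta>0$, let $Z_G(\beta)\triangleq\sum_{\vu}e^{-\beta\wt(\vu)}$, where the sum is over all circulations on $G$.

\begin{lem}\label{lem:repair}
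Let $G=(V,E)$ be a digraph and $X\subseteq V$. Let $\vU\in\ZZ_{\ge0}^E$ be a random vector taking finitely many values, such that $\EE[\vB\vU]=\vzero$ and $\vB\vU$ always vanishes outside $X$. Let $\omega$ be a positive log-concave probability distribution on $\ZZ$. Then for all $\beta>0$,
\[\ln Z_G(\beta)\ge H(\vU)-\beta\,\EE\,\wt(\vU)+\sum_{v\in X}\EE\ln\omega\big((\vB\vU)_v\big).\]
\end{lem}

\begin{proof}
Let $K$ bound the entries of $\vU$. For $A\subseteq X$ and positive numbers $(x_v)_{v\in A}$, put
\[f_A(x)\triangleq\sum_{\vu}e^{-\beta\wt(\vu)}\prod_{v\in A}\omega\big((\vB\vu)_v\big)\,x_v^{(\vB\vu)_v}.\]
The sum is over all $\vu\in\{0,\ldots,K\}^E$ for which $\vB\vu$ vanishes outside $A$. We claim that $\inf f_A\le\inf f_{A\setminus\{v\}}$ for every $v\in A$.

Fix the variables other than $x_v$, and write $f_A=\sum_jc_j\,\omega(j)\,x_v^j$. Then $c_0$ is the value of $f_{A\setminus\{v\}}$. Introduce indeterminates $y_w$ for $w\in V$ and one further indeterminate $y_*$, and consider
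\[\prod_{(w,w')\in E}\ \sum_{i=0}^{K}e^{-\beta i}\Big(\frac{y_{w'}}{y_w}\Big)^i\ \cdot
\prod_{w\in A\setminus\{v\}}\ \sum_{|i|\le K|E|}\omega(i)\,x_w^i\Big(\frac{y_*}{y_w}\Big)^i.\]
Taking the constant term in $y_w$ for all $w\in V\setminus\{v\}$ leaves $\sum_jc_j(y_v/y_*)^j$. After multiplication by a monomial, each factor is a constant or a bivariate homogeneous polynomial with log-concave coefficients. By Theorem \ref{thm:lorentz}, the finitely supported sequence $(c_j)$ is log-concave.

If $c_0>0$, a supporting line of $j\mapsto\ln c_j$ at zero gives an $x_v>0$ with $c_jx_v^j\le c_0$ for all $j$. Then $f_A\le c_0$, because $\omega$ sums to one. If $c_0=0$, the support of $(c_j)$ lies on one side of zero, so $f_A\to0$ as $x_v\to0$ or as $x_v\to\infty$. This proves the claim. By induction, $\inf f_X\le f_\emptyset\le Z_G(\beta)$.

For positive numbers $t(\vu)$, Jensen's inequality gives $\ln\sum_{\vu}t(\vu)\ge H(\vU)+\EE\ln t(\vU)$. Apply this to the terms of $f_X(x)$. The variables $x_v$ drop out of the right side because $\EE[\vB\vU]=\vzero$, and the lemma follows.
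\end{proof}

\subsection{Circulations of Prescribed Weight}

For a cyclic set $R\subseteq\Aq^\ell$ and a node $\vv$, we have $s\vv\in R$ if and only if $\vv s\in R$. Hence the all-ones vector is a circulation on $D(R)$. Let $\partial R$ be the set of nodes of $D(q,\ell)$ with some, but not all, of their leaving arcs in $R$.

Lemma \ref{lem:repair} controls only a sum over all weights. To isolate one weight, we apply it separately in each class of Lemma \ref{lem:anchor}, and adjust the total weight one class at a time.

\begin{prop}\label{prop:lower}
Let $R\subseteq\Aq^\ell$ be cyclic and let $0\le\alpha\le\ell$. There is an integer $M$ with $0\le M\le\alpha|R|+q^\ell/\ell$ and
\[\ln F_R(M)\ge|R|\Phi(\alpha)-O(\xi+|\partial R|\ln\ell).\]
\end{prop}

\begin{proof}
If $R$ is empty, take $M=0$. Otherwise let $R_1,\ldots,R_J$ be the nonempty intersections of $R$ with the classes. Each $R_j$ is cyclic. Put $X_j=V(R_j)\cap(T\cup\partial R)$, so that $\sum_j|X_j|\le2q(|T|+|\partial R|)$.

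Choose $k\ge\ell$ and an invariant random circulation $\vU$ on $W_k$ as in \eqref{eq:Phi}, with $H(\vU)\ge kq^k(\Phi(\alpha)-1/\ell)$. Fix one sheet and identify it with $\Aq^\ell$ through $\pi$. Let $\vU_j$ be the restriction of $\vU$ to $R_j$.

Shearer's inequality \cite{CGFS} states that if every coordinate lies in $t$ members of a family of coordinate sets, then the entropies of the corresponding restrictions sum to at least $tH(\vU)$. The images of $R_j$ under the automorphisms of $W_k$ cover all arcs equally often, and the restrictions to them have equal entropy. Therefore
\[H(\vU_j)\ge|R_j|\,\frac{H(\vU)}{kq^k}\ge|R_j|(\Phi(\alpha)-1/\ell).\]

On $D(R_j)$ we have $\EE[\vB\vU_j]=\alpha\vB\vone=\vzero$. If $\vv\in V(R_j)\setminus X_j$, then every arc of $D(q,\ell)$ incident with $\vv$ lies in $R_j$. By Lemma \ref{lem:sheets}, the copies of these arcs in our sheet are exactly the arcs incident with one node of $W_k$. So $(\vB\vU_j)_{\vv}=0$.

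Apply Lemma \ref{lem:repair} with $\omega(i)$ proportional to $e^{-|i|/\ell}$. We have $-\ln\omega(i)\le\ln(1+2\ell)+|i|/\ell$, and $\EE|(\vB\vU_j)_{\vv}|\le2q\alpha\le2q\ell$ at every node. Hence, uniformly in $\beta>0$,
\begin{equation}\label{eq:Zlower}
\ln Z_{D(R_j)}(\beta)\ge|R_j|(\Phi(\alpha)-1/\ell-\alpha\beta)-O(|X_j|\ln\ell).
\end{equation}

Let $\beta_0=\ell^{-2}$. For $\beta\ge\beta_0$ define
\[\psi_j(\beta)\triangleq\max_{M\ge0}\big(\ln F_{R_j}(M)-\beta M\big),\qquad
\Psi(\beta)\triangleq\alpha\beta|R|+\sum_j\psi_j(\beta).\]
The term with $M=0$ equals zero, while for every $M$,
\[F_{R_j}(M)e^{-\beta M/2}\le(1-e^{-\beta/2})^{-|R_j|}\le e^{2|R_j|/\beta}.\]
So the maximum is attained, and every maximizer is at most $4|R_j|/\beta^2\le q^\ell/\ell$. It follows that $\Psi$ is convex and piecewise linear, and equals $\alpha\beta|R|$ for large $\beta$. Summing a geometric series gives $Z_{D(R_j)}(\beta+\beta_0)\le(1+\ell^2)e^{\psi_j(\beta)}$. Together with \eqref{eq:Zlower} and $J\le q\ell^7$, this yields
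\begin{equation}\label{eq:Psi}
\Psi(\beta)\ge|R|\Phi(\alpha)-O(\xi+|\partial R|\ln\ell)\qquad\text{for all }\beta\ge\beta_0.
\end{equation}

Now let $\beta$ minimize $\Psi$ on $[\beta_0,\infty)$. For any choice of maximizers $M_j$ at $\beta$, with sum $M$,
\begin{equation}\label{eq:sum}
\ln F_R(M)\ge\sum_j\ln F_{R_j}(M_j)=\Psi(\beta)+\beta(M-\alpha|R|).
\end{equation}
The right derivative of $\Psi$ at $\beta$ is nonnegative, so the smallest maximizers sum to at most $\alpha|R|$. If $\beta=\beta_0$, choose these. The last term of \eqref{eq:sum} is then at least $-q^\ell/\ell$.

If $\beta>\beta_0$, the left derivative is nonpositive, so the largest maximizers sum to at least $\alpha|R|$. Switching from smallest to largest one index at a time, we find a choice with $\alpha|R|\le M\le\alpha|R|+q^\ell/\ell$. The last term of \eqref{eq:sum} is then nonnegative. In both cases \eqref{eq:Psi} completes the proof.
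\end{proof}

\subsection{From Circulations to Words}

A circulation with disconnected support is not a profile vector. We connect it by cycle joining, a classical device for de Bruijn sequences \cite{Fre}, applied here at successively shorter overlaps.

\begin{lem}\label{lem:join}
There is a constant $C_1$ such that, for admissible $S$ and $N\ge M+C_1q^\ell/\ell$,
\[|\pQb(n;S)|\ge F_{S^\circ}(M)\,e^{-O(\xi)}.\]
\end{lem}

\begin{proof}
Let $\vu$ be a circulation of weight $M$ on $D(S^\circ)$, and decompose it into closed walks. Represent a closed walk of length $t$ by a word $\vx$ of length $t$. Its arcs are the $\ell$-grams starting at the first $t$ positions of $\vx^\infty=\vx\vx\vx\cdots$.

Suppose that $\vx^\infty$ and $\vy^\infty$ have a common $j$-gram $\vw$, where $j<\ell$. Rotate $\vx$ and $\vy$ so that both infinite words begin with $\vw$, and \emph{join} the two walks by replacing them with $\vx\vy$. Both $\vx\vw$ and $\vy\vw$ begin with $\vw$. By induction, every infinite concatenation of copies of $\vx$ and $\vy$ begins with $\vw$. Hence an $\ell$-gram that starts at the $i$th letter from the end of $\vx$ or $\vy$ keeps its first $\min(i+j,\ell)$ letters. So the join alters at most $2(\ell-1-j)$ of the $\ell$-grams, and it alters none of them in the first $j+1$ letters.

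For $j=\ell-1,\ell-2,\ldots,\ell-r$ in turn, perform joins along $j$-grams for as long as possible. After stage $j$, the walks have pairwise disjoint sets of $j$-grams. Each walk either has more than $j/2$ distinct $j$-grams or, by the pigeonhole principle, has a $j$-gram with a period at most $j/2$. So at most $2q^j/j+2q^{j/2}=O(q^j/\ell)$ walks remain. This bounds the number of joins in the next stage. The first stage alters no $\ell$-gram, so the total number of alterations is
\[\sum_{j=\ell-r}^{\ell-2}2(\ell-1-j)\cdot O(q^{j+1}/\ell)=O(q^\ell/\ell).\]
Each final $\ell$-gram agrees with a word of $S^\circ$ outside its last $r$ letters, and so lies in $S$.

We are left with $t=O(q^{\ell-r}/\ell)=O(q^\ell/\ell^4)$ closed walks in $D(S)$. Fix a node $\vv_0\in V(S)$. By (A2), some closed walk of length $(t+1)\ell^3$ passes through $\vv_0$ and meets all of them. Adding it gives a single closed walk through $\vv_0$. Its profile vector is $\vu+\ve$, where $\|\ve\|_1\le C_2q^\ell/\ell$ for a constant $C_2$.

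Set $C_1=C_2+1$. The missing length $N-M-\vone^T\ve$ is at least $q^\ell/\ell\ge\ell^3$. Append a closed walk at $\vv_0$ of that length, chosen to depend only on the length. The result is an element of $\pQb(n;S)$ which, together with $\ve$, determines $\vu$. By \eqref{eq:ball}, there are $e^{O(\xi)}$ possibilities for $\ve$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The sets $S^\circ$ and $S^c\triangleq\Aq^\ell\setminus S$ are cyclic, and $\partial S^c=\partial S$. Two arcs leaving the same node are at Hamming distance one. Hence every node of $\partial S$ or $\partial S^\circ$ has a leaving arc in $S\setminus S^\circ$. Writing $\rho=\rho(S)$, we get $|\partial S|\le\rho$ and $|\partial S^\circ|\le\rho$.

Fixing a return walk of length $\ell^3$ for each ordered pair of end nodes also gives
\begin{equation}\label{eq:close}
|\pQ(n;S)|\le q^{2\ell}F_S(N+\ell^3).
\end{equation}

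{\bf Upper bound in (i) for $\alpha\le\ell$}. Apply Proposition \ref{prop:lower} to $S^c$ and $\alpha$, obtaining $M$. Circulations on $S$ and on $S^c$ have disjoint supports, so
\[F_S(N+\ell^3)\,F_{S^c}(M)\le F(N+\ell^3+M),\qquad N+\ell^3+M\le(\alpha+2/\ell)q^\ell.\]
Proposition \ref{prop:upper} and \eqref{eq:cont} now give
\[\ln F_S(N+\ell^3)\le q^\ell\Phi(\alpha)-|S^c|\Phi(\alpha)+O(\xi+\rho\ln\ell).\]
By \eqref{eq:close}, this is the required bound.

{\bf Lower bound in (i) for $\alpha\le\ell$}. Let $s=(C_1+1)q^\ell/\ell$. Then $|S|g(s/|S|)\le q^\ell g(s/q^\ell)=O(\xi)$. If $N\le s$, then $|S|\Phi(\alpha)=O(\xi)$, and the bound $|\pQ(n;S)|\ge1$ suffices.

Otherwise, apply Proposition \ref{prop:lower} to $S^\circ$ and $\alpha'=(N-s)/|S|$. It yields $M\le N-C_1q^\ell/\ell$, so Lemma \ref{lem:join} gives
\[\ln|\pQ(n;S)|\ge|S^\circ|\Phi(\alpha')-O(\xi+\rho\ln\ell).\]
By \eqref{eq:cont}, $|S^\circ|\Phi(\alpha')\ge|S|\Phi(\alpha)-|S|g(s/|S|)-\rho g(\ell)$. Since $g(\ell)=O(\ln\ell)$, the bound follows.

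{\bf Part (ii)}. An admissible set has $\nu=1$. For $N>\kappa$, Theorem \ref{thm:finite} and \eqref{eq:close} give
\begin{equation}\label{eq:open}
c(S)(N-\kappa)^\delta\le|\pQ(n;S)|\le q^{2\ell}c(S)(N+\ell^3+\kappa)^\delta.
\end{equation}
Take $S=\Aq^\ell$, with $\kappa=2q^\ell+2$ and $\delta=\frac{q-1}{q}q^\ell$. Put $\theta(\ell)=q^\ell c(q,\ell)^{1/\delta}$. Fix $\alpha>2$ and let $N=\lfloor\alpha q^\ell\rfloor$. Comparing \eqref{eq:open} with the case of (i) already proved, we find that as $\ell\to\infty$,
\[\ln\big(\theta(\ell)(\alpha-2)\big)-o(1)\le\tfrac{q}{q-1}\Phi(\alpha)\le\ln\big(\theta(\ell)(\alpha+2)\big)+o(1).\]
So $\ln\theta(\ell)$ is bounded, and its upper and lower limits differ by at most $\ln\frac{\alpha+2}{\alpha-2}$. As $\alpha$ may be arbitrarily large, $\theta(\ell)$ converges to a positive limit. The same display then gives the inequalities in (ii).

{\bf Part (i) for $\alpha\ge\ell$}. By (A1) and (A2), $D(S)$ is Eulerian, and we may take $\tau=|S|$, $a=\ell^3$ and $b=\ell^3+1$. Then $\kappa\le3|S|$ by (A3). So \eqref{eq:open} gives
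\[\ln|\pQ(n;S)|=\ln c(S)+\delta\ln N+O(q^\ell/\ell)\qquad\text{for all }N\ge\ell|S|.\]
At $N=\ell|S|$ we already know (i). Eliminating $c(S)$, we obtain
\[\ln|\pQ(n;S)|=|S|\Phi(\ell)+\delta\ln(\alpha/\ell)+O(\xi+\rho\ln\ell).\]
Every node of $V(S)\setminus\partial S$ has $q$ leaving arcs in $S$, so $\delta=\frac{q-1}{q}|S|+O(\rho)$. By (ii), $\Phi(\alpha)=\Phi(\ell)+\frac{q-1}{q}\ln(\alpha/\ell)+O(1/\ell)$. This proves (i). In its last sentence, $N$ may be replaced by $n$ because of \eqref{eq:cont}.

Part (iii) is proved in Appendix \ref{app:small}.

\section{Poisson Approximation and Proof of Theorem \ref{thm:red}}\label{sec:poisson}

At small load, ambiguity comes from nodes that a walk leaves along different arcs. Poisson approximation of such repeats was used by Arratia \etal{} \cite{AMRW} to study unique reconstruction of a random word, and the local lemma was applied to repeats in \cite{EGYM,YP}. We need to estimate exponentially small probabilities from both sides, and we use the following two results.

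\begin{thm}[Local lemma {\cite[Lem.~5.1.1]{AS}} and Suen's inequality \cite{Jan}]\label{thm:corr}
Let $A_1,\ldots,A_t$ be events. Let $\sim$ be a graph on their indices such that any two disjoint index sets with no edge between them give independent families of events. Let $p_0$ be the probability that no $A_i$ occurs.
\begin{enumerate}[(i)]
\item If all degrees are at most $d$, $0<x<1$, and $\Pr(A_i)\le x(1-x)^d$ for all $i$, then $p_0\ge(1-x)^t$.
\item We have $p_0\le\exp\big(-\sum_i\Pr(A_i)+\Delta e^{2\eta}\big)$. Here $\Delta$ is the sum of $\Pr(A_i\cap A_j)$ over all edges, and $\eta=\max_i\sum_{j\sim i}\Pr(A_j)$.
\end{enumerate}
\end{thm}

Put $\mu\triangleq(q-1)n^2/(4q^\ell)$. We must show that $P_q(n,\ell)=q^ne^{-(1+o(1))\mu}$. The hypotheses imply
\[\ln n=O(\ell),\qquad\ell=o(\mu),\qquad\mu=o(n/\ell).\]
For a nonnegative integer vector $\vu$ indexed by $\Aq^\ell$, define
\[\mult(\vu)\triangleq\prod_{\vv\in\Aq^{\ell-1}}\frac{\big(\sum_su_{\vv s}\big)!}{\prod_su_{\vv s}!}.\]
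Two $\ell$-grams form a \emph{fork at $\vv$} if they equal $\vv s$ and $\vv s'$ with $s\ne s'$.

\subsection{The Lower Bound}

\begin{lem}\label{lem:jensen}
Let $K$ be the number of pairs of positions whose $\ell$-grams form a fork, in a uniformly random word of length $n$. For all $n\ge\ell\ge2$,
\[P_q(n,\ell)\ge\frac{q^n}{n}\,\EE\,2^{-K}\ge\frac{q^n}{n}\,2^{-2\mu}.\]
\end{lem}

\begin{proof}
A walk is determined by its first node and by the order in which it uses the arcs leaving each node. So at most $n\cdot\mult(\vu)$ words have profile vector $\vu$. An arrangement of a multiset is determined by the relative order of the $i$th copy of $s$ and the $j$th copy of $s'$, over all $i,j$ and $s<s'$. Hence $\mult(\vu)\le2^K$ for a word with profile vector $\vu$.

Now $P_q(n,\ell)$ is the sum, over all words, of the reciprocal of the number of words with the same profile vector. This gives the first inequality. Revealing letters from left to right shows that any two positions form a fork with probability $(q-1)q^{-\ell}$, even if their $\ell$-grams overlap. So $\EE K\le2\mu$, and Jensen's inequality gives the second.
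\end{proof}

To obtain the sharp constant, mark each pair of positions independently with probability $1/2$. Then $\EE\,2^{-K}$ is the probability that no marked pair is a fork. Each of these $\binom N2$ events has probability $p=(q-1)q^{-\ell}/2$. Join two events if they involve a common position of the word, so that all degrees are at most $4\ell n$. Since $\ell np\to0$, Theorem \ref{thm:corr}(i) applies with $x=p(1+16\ell np)$. It gives
\[\EE\,2^{-K}\ge(1-x)^{\binom N2}=e^{-(1+o(1))\mu}.\]
With Lemma \ref{lem:jensen}, this proves the lower bound.

\subsection{The Upper Bound}

Closing each walk with $\ell-1$ further arcs shows that $P_q(n,\ell)\le q^{2\ell}F(n)$. It therefore suffices to bound $F(n)$.

Take a uniformly random permutation $\sigma$ of $\{1,\ldots,n\}$ and independent uniform letters $x_1,\ldots,x_n$. Give the index $i$ the $\ell$-gram $x_ix_{\sigma(i)}\cdots x_{\sigma^{\ell-1}(i)}$. The multiplicities of these $\ell$-grams form a random circulation $\vU$ of weight $n$.

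To produce a given circulation $\vu$, one assigns arcs to the indices with multiplicities $\vu$, and then at each node matches the entering indices with the leaving indices. So $\vu$ arises from exactly $n!\,\mult(\vu)$ of the $n!\,q^n$ outcomes, and
\[F(n)=q^n\,\EE[1/\mult(\vU)].\]
Mark each node independently with probability $1/2$. Every node carrying a fork contributes a factor of at least two to $\mult(\vU)$. Hence
\begin{equation}\label{eq:marked}
F(n)\le q^n\Pr(\text{there is no fork at a marked node}).
\end{equation}

Fix $0<\epsilon<1/6$ and let $m=\lceil\ell/\epsilon\rceil$. If $c(\sigma)$ is the number of cycles of $\sigma$, then $\EE\,2^{c(\sigma)}=n+1$. So $c(\sigma)>\epsilon n/m$ has probability at most $(n+1)2^{-\epsilon n/m}$. By Hoeffding's inequality, the fraction $f$ of marked nodes is below $1/2-\epsilon$ with probability at most $\exp(-2\epsilon^2q^{\ell-1})$. Both bounds are eventually less than $e^{-\mu}$.

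Condition on a permutation and a marking outside these two events. From the cycles of $\sigma$, cut $t$ disjoint segments of $m$ indices each, where $(1-\epsilon)n/m\le t\le n/m$. The segments spell independent uniform words $\vx_1,\ldots,\vx_t$. Let $A_{ij}$ be the event that an $\ell$-gram of $\vx_i$ and an $\ell$-gram of $\vx_j$ form a fork at a marked node.

For specified starting positions $(b,c)$ in $\vx_i$ and $\vx_j$, such a fork has probability $f(q-1)q^{-\ell}$. We claim that two different pairs $(b,c)$ and $(b',c')$ both give forks with probability at most $q^{2-3\ell/2}$. There are three cases.
\begin{enumerate}
\item If $|b-b'|\ge\ell/2$, then $\vx_j$ determines at least $3\ell/2-1$ letters of $\vx_i$. The case $|c-c'|\ge\ell/2$ is symmetric.
\item If both differences are smaller and $b-b'=c-c'$, the two forks are incompatible. The unequal letters of the earlier fork lie within the common $(\ell-1)$-gram of the later one.
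\item Otherwise, the two $(\ell-1)$-grams of $\vx_i$ overlap in at least $\ell/2-1$ letters, and this overlap occurs at two different specified positions of $\vx_j$. These two substrings of $\vx_j$ agree with probability at most $q^{1-\ell/2}$. Given $\vx_j$, the first fork has probability at most $q^{1-\ell}$.
\end{enumerate}
By the Bonferroni inequality,
\[\sum_{i<j}\Pr(A_{ij})\ge\binom t2\Big((m-\ell+1)^2f(q-1)q^{-\ell}-m^4q^{2-3\ell/2}\Big)\ge(1-6\epsilon-o(1))\mu.\]

Join two events $A_{ij}$ when they share an index. Given either of its two words, $A_{ij}$ has probability at most $y\triangleq m^2q^{1-\ell}$. Here $ty\to0$ and $t^2y=O(\mu)$. So in Theorem \ref{thm:corr}(ii) we have $\eta\le2ty=o(1)$ and $\Delta\le t^3y^2=o(\mu)$. Now \eqref{eq:marked} gives
\[F(n)\le q^n\big(2e^{-\mu}+e^{-(1-6\epsilon-o(1))\mu}\big).\]
Since $\epsilon$ is arbitrary and $\ell=o(\mu)$, this proves Theorem \ref{thm:red}.

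\section{Numerical Values for $S=\Aq^\ell$}\label{sec:numerical}

Theorem \ref{thm:main}(ii) explains the rapid decay of the constants $c(q,\ell)$ computed in \cite[Table~I]{KPM}. Table \ref{tab:theta} lists the binary values together with the normalization that converges to $\theta_2$.

\begin{table}[!h]
\caption{Normalized values of $c(2,\ell)$}\label{tab:theta}
\centering
\begin{tabular}{cccc}\hline
$\ell$&$\delta$&$c(2,\ell)$&$2^\ell c(2,\ell)^{1/\delta}$\\\hline
2&2&$2.50\times10^{-1}$&2.00\\
3&4&$3.47\times10^{-3}$&1.94\\
4&8&$2.90\times10^{-8}$&1.83\\
5&16&$7.64\times10^{-21}$&1.77\\\hline
\end{tabular}
\end{table}

Our proof of Theorem \ref{thm:red} requires the load to be $o(1/\ell)$. For larger loads that still tend to zero, Lemma \ref{lem:jensen} gives an upper bound on the redundancy that exceeds the expression in that theorem by a factor $2\ln2+o(1)$. We expect, but have not proved, that the constant does not change in this range.

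\begin{conj}
Theorem \ref{thm:red} holds with $n/q^\ell\to0$ in place of $n\ell/q^\ell\to0$. In particular, $\Phi_q(\alpha)=\alpha\ln q-\frac{q-1}{4}\alpha^2+o(\alpha^2)$ as $\alpha\to0$.
\end{conj}

\appendices

\section{Proof of Proposition \ref{prop:weights}}\label{app:weights}

Condition (A1) is clear. For (A2), we keep track of lengths in the connectivity argument of \cite[App.~A]{KPM}. In this appendix, the weight of a word is its number of letters from $\{q-q^*,\ldots,q-1\}$. The nodes of $D(S)$ are the words of length $\ell-1$ with weight between $w_1-1$ and $w_2$.

Suppose that the nodes $\vv$ and $\vv'$ differ in one position. If both have weight at least $w_1$, let $s=0$. Otherwise both have weight at most $w_1$, and we let $s=q-1$. In either case $\vv s$ and $\vv's$ lie in $S$. Every $\ell$-gram of $\vv s\vv'$ is a cyclic shift of one of these two words. So there is a walk of length $\ell$ from $\vv$ to $\vv'$.

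Any node can be turned into any other by correcting the differing positions one at a time, while keeping the weight in range. Indeed, if corrections that raise the weight and corrections that lower it both remain, then one of the two kinds is allowed. If not, the weight moves monotonically towards its target. Hence all distances in $D(S)$ are less than $\ell^2$.

A node $\vv$ of weight $w_1$ lies on the closed walks $\vv\vv$ and $\vv0\vv$, of lengths $\ell-1$ and $\ell$. It therefore lies on closed walks of every length at least $\ell^2$. Routing through $\vv$ proves (A2), since $\ell^3\ge3\ell^2$.

The words of $S\setminus S^\circ$ have at most $2r$ different weights, and each weight is taken by $O(q^\ell/\sqrt\ell)$ words. So $\rho(S)=O(q^\ell\ln\ell/\sqrt\ell)$. If the window contains $\ell q^*/q$, Stirling's formula gives $|S|=\Omega\big(q^\ell\min\{1,(w_2-w_1)/\sqrt\ell\}\big)$. Thus (A3) holds for large $\ell$. Under the stated hypotheses, the error term in Theorem \ref{thm:main}(i) is $o(|S|)$.

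\section{Proof of Theorem \ref{thm:main}(iii)}\label{app:small}

The lower bound follows from Lemma \ref{lem:jensen} and Theorem \ref{thm:main}(i), by taking $n=\lfloor\alpha q^\ell\rfloor$ and letting $\ell\to\infty$.

For the upper bound, fix $m\ge1$ with $q^{-m-1}<\alpha$, and let $k$ be a large multiple of $m+1$. A circulation on $W_k$ has the same total $t$ on each level of arcs. Suppose that the flow through each node of one level is given, and regard it as $t$ tokens placed on these nodes. Every possible set of values on the next $m+1$ levels of arcs arises by letting each token walk $m+1$ steps.

Group the tokens by the last $k-1-m$ letters of their nodes. Within the groups we can form at least $(t-q^{k-1-m})/2$ disjoint pairs. If the two tokens of a pair append the same $m$ letters, they reach the same node, and exchanging their last steps does not change the arc counts. So a pair has at most
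\[q^{2m+2}-q^m\binom q2=(1-\gamma)q^{2m+2}\]
different outcomes, where $\gamma=(q-1)/(2q^{m+1})$.

Apply this to $k/(m+1)$ consecutive blocks of levels. The logarithm of the number of circulations with given flows through the nodes of level zero is then at most
\[kt\ln q-\frac{k\gamma}{2(m+1)}\big(t-q^{k-1-m}\big).\]
For $\vU$ as in \eqref{eq:Phi}, we have $\EE\,t=\alpha q^k$, and the flows through level zero have entropy at most $q^{k-1}g(q\alpha)$. The chain rule for entropy gives
\[\phi_k(\alpha)\le\frac{g(q\alpha)}{qk}+\alpha\ln q-\frac{\gamma\,(\alpha-q^{-m-1})}{2(m+1)}.\]
Letting $k\to\infty$ shows that $\Phi_q(\alpha)<\alpha\ln q$.

\end{document}
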